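\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\title{Spectral lower bounds for the quantum chromatic number\\ from one dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wocjan and Elphick showed that five spectral lower bounds for the chromatic number, $\chi(G)$, remain valid for the quantum chromatic number, $\chi_q(G)$. We give a short, self-contained proof of this theorem, with arbitrary Hermitian edge weights. A dimension count shows that if $G$ has a quantum $c$-coloring, then the sum of its $t$ largest positive eigenvalues is at most the absolute sum of its $(c-1)t$ most negative ones. Each of the five bounds, including that of Ando and Lin, follows from this inequality in a few lines. The same count also yields the $p$-energy bounds of Elphick, Tang and Zhang.
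\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a graph with $n$ vertices and $m\ge1$ edges. Its adjacency matrix $A=(a_{vw})$ has eigenvalues $\mu_1\ge\ldots\ge\mu_n$. Of these, $n^+$ are positive and $n^-$ are negative, and the squares of the positive and of the negative ones add up to $s^+$ and $s^-$, respectively. With $D$ the diagonal matrix of degrees, the Laplacian $L=D-A$ has eigenvalues $\theta_1\ge\ldots\ge\theta_n$, and the signless Laplacian $Q=D+A$ has eigenvalues $\delta_1\ge\ldots\ge\delta_n$. We write $\one$ for the all-ones vector, $\dagger$ for the conjugate transpose, and $X\preceq Y$ when $Y-X$ is positive semidefinite.

The quantum chromatic number was studied by Cameron \emph{et al} \cite{cameron07} by means of a two-prover game. We work with the equivalent description given by Man\v{c}inska and Roberson \cite{mancinska162}, in which $[c]=\{0,\ldots,c-1\}$.

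\begin{dfn}
Orthogonal projectors $P_{v,k}\in\C^{d\times d}$, indexed by $v\in V$ and $k\in[c]$, form a quantum $c$-coloring of $G$ if
\[
\sum_{k\in[c]}P_{v,k}=I_d\quad(v\in V),\qquad\qquad P_{v,k}P_{w,k}=0\quad(vw\in E,\ k\in[c]).
\]
The least $c$ for which such projectors exist, in any dimension $d\ge1$, is $\chi_q(G)$.
\end{dfn}

Ordinary colorings are the case $d=1$, so $\chi_q(G)\le\chi(G)$. Since $G$ has an edge, $c\ge2$.

\section{Spectral lower bounds for the chromatic number}

The theorem of Wocjan and Elphick \cite{wocjan18} is that
\begin{equation}\label{bounds}
1+\max\left(\frac{\mu_1}{|\mu_n|},\ \frac{2m}{2m-n\delta_n},\ \frac{\mu_1}{\mu_1-\delta_1+\theta_1},\ \frac{n^\pm}{n^\mp},\ \frac{s^\pm}{s^\mp}\right)\le\chi_q(G).
\end{equation}
For $\chi(G)$, the five terms come, in this order, from Hoffman \cite{hoffman70}, Lima \emph{et al} \cite{lima11}, Kolotilina \cite{kolotilina11}, Elphick and Wocjan \cite{elphick17}, and Ando and Lin \cite{ando15}.

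The argument in \cite{wocjan18} turns a quantum coloring into a pinching, and the pinching into a twirling by roots of unity. It then adapts the classical proofs one at a time, using the twirling for the first four bounds and the pinching for the last. Only the second bound is written out.

Later proofs treat parts of (\ref{bounds}) through smaller graph parameters. The second and third bounds hold for the vector chromatic number \cite{wocjan18b}. So does the fifth, which Coutinho and Spier \cite{coutinho23} prove by combining a semidefinite program with the entrywise computation of Ando and Lin. This route cannot reach the inertial bound, which is false for the vector chromatic number \cite{elphick17}. Elphick, Tang and Zhang \cite{elphick25} unify the first, fourth and fifth bounds, using Haar-random projectors, majorization and a chain of Schatten norm inequalities.

We will deduce all of (\ref{bounds}) from one linear inequality between eigenvalues, Theorem~\ref{thm:sums}, which has an integer parameter $t$. Its case $t=1$ is Hoffman's sum-of-eigenvalues bound \cite{hoffman70,haemers95}. Wocjan, Elphick and Darbari \cite{wocjan19} proved that case for $\chi_q(G)$, and our proof is theirs with $t$ eigenvectors in place of one. For $d=1$ the inequality is of the Aronszajn--Hoffman type for partitioned matrices (see \cite{thompson70}), and we claim no novelty for it. What we have not found in the literature is the observation that it implies all five bounds. In particular, the Ando--Lin bound needs no matrix argument of its own.

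A \emph{weighted adjacency matrix} of $G$ is a nonzero Hermitian matrix whose $(v,w)$ entry vanishes unless $vw\in E$. From now on $A$ is any such matrix, $D$ is any real diagonal matrix, and $L$, $Q$ and the spectral quantities above are defined from them. Note that $\tr A=0$, so $\mu_1>0>\mu_n$, and that $-A$ is also a weighted adjacency matrix.

\section{Traces on subspaces}

Let $X$ be Hermitian. List its positive eigenvalues as $\alpha_1(X)\ge\alpha_2(X)\ge\ldots$ and the absolute values of its negative eigenvalues as $\beta_1(X)\ge\beta_2(X)\ge\ldots$, continuing both lists with zeros. When $X=A$ we write simply $\alpha_i$ and $\beta_i$.

For a subspace $S$, let $\tr_S X$ be the sum of $z^\dagger Xz$ over an orthonormal basis of $S$. This does not depend on the basis, and it is additive over orthogonal direct sums. Our one tool is Ky Fan's principle \cite{fan49}, in the following form.

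\begin{lem}\label{lem:fan}
If $\dim S\le\ell$, then $-\tr_S X\le\beta_1(X)+\ldots+\beta_\ell(X)$.
\end{lem}

\begin{proof}
Take an orthonormal eigenbasis of $X$, with eigenvalues $\lambda_i$, and let $\rho_i$ be the squared length of the projection of the $i$th eigenvector onto $S$. Then $\tr_S X=\sum_i\rho_i\lambda_i$, where $0\le\rho_i\le1$ and $\sum_i\rho_i=\dim S\le\ell$. Under these constraints the sum is smallest when weight $1$ goes to the most negative eigenvalues, up to $\ell$ of them, and weight $0$ to the rest.
\end{proof}

\section{Eigenvalue sums from quantum coloring}

\begin{thm}\label{thm:sums}
If $G$ has a quantum $c$-coloring, then for every positive integer $t$
\begin{equation}\label{sums}
\alpha_1+\ldots+\alpha_t\ \le\ \beta_1+\ldots+\beta_{(c-1)t}.
\end{equation}
\end{thm}

\begin{proof}
Let $B=A\otimes I_d$, which has the eigenvalues of $A$, each repeated $d$ times. The block-diagonal projectors $P_k=\bigoplus_{v\in V}P_{v,k}$ add up to the identity, so their ranges are mutually orthogonal. Also $P_kBP_k=0$, because its $(v,w)$ block is $a_{vw}P_{v,k}P_{w,k}=0$.

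The left side of (\ref{sums}) is constant for $t\ge n^+$, so assume $t\le n^+$. Let $T$ be spanned by orthonormal eigenvectors for the $td$ largest eigenvalues of $B$, and put
\[
S=P_0T\oplus\ldots\oplus P_{c-1}T.
\]
Then $S$ contains $T$, and $\dim S\le ctd$. Moreover $\tr_SB=0$, since $z^\dagger Bz=0$ on each of the orthogonal summands. The orthogonal complement $T'$ of $T$ in $S$ has dimension at most $(c-1)td$, so Lemma~\ref{lem:fan} gives
\[
d(\alpha_1+\ldots+\alpha_t)=\tr_TB=-\tr_{T'}B\le d(\beta_1+\ldots+\beta_{(c-1)t}).\qedhere
\]
\end{proof}

\begin{rem}
The projectors $P_k$ are those of \cite[Theorem 1]{wocjan18}, and the first paragraph of the proof shows that their pinching annihilates $A\otimes I_d$. That theorem also says that $\sum_kP_k(F\otimes I_d)P_k=F\otimes I_d$ for every diagonal $F$. This holds because $F\otimes I_d$ commutes with each $P_k$, but we will not need it.
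\end{rem}

\section{Lower bounds on quantum chromatic number}

\begin{thm}\label{thm:bounds}
Suppose that $G$ has a quantum $c$-coloring, and put $q=c-1$. For every weighted adjacency matrix $A$ and every real diagonal matrix $D$:
\begin{itemize}
\item[(a)] $\mu_1\le q|\mu_n|$;
\item[(b)] $\one^\dagger A\one\le q(\tr D-n\delta_n)$;
\item[(c)] $\mu_1\le q(\mu_1-\delta_1+\theta_1)$;
\item[(d)] $n^-\le qn^+$ and $n^+\le qn^-$;
\item[(e)] $s^+\le qs^-$ and $s^-\le qs^+$.
\end{itemize}
\end{thm}

For the usual adjacency and degree matrices, $\one^\dagger A\one=\tr D=2m$. All the left sides are then positive, hence so are the right sides, and taking $c=\chi_q(G)$ gives (\ref{bounds}).

\begin{proof}
In (d) and (e) it suffices to prove the first inequality, since the second is the first for $-A$.

\medskip\noindent\emph{Hoffman bound} (a). Take $t=1$ in (\ref{sums}): $\mu_1\le\beta_1+\ldots+\beta_q\le q|\mu_n|$.

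\medskip\noindent\emph{Inertial bound} (d). Take $t=n^+$. As $\tr A=0$, the left side of (\ref{sums}) equals the sum of all the $\beta_j$. Hence $\beta_j=0$ for $j>qn^+$, that is, $n^-\le qn^+$.

\medskip\noindent\emph{Ando--Lin bound} (e). Cut the list $\beta_1,\beta_2,\ldots$ into consecutive groups of $q$ terms, and let $\gamma_i$ be the sum of the $i$th group. Then $\sum_i\gamma_i^2\le qs^-$ by Cauchy--Schwarz, and (\ref{sums}) reads $\sum_{i\le t}\alpha_i\le\sum_{i\le t}\gamma_i$. Multiplying this by $\alpha_t-\alpha_{t+1}\ge0$ and summing over $t$, we get
\[
s^+=\sum_i\alpha_i^2\le\sum_i\alpha_i\gamma_i\le\sqrt{s^+\cdot qs^-}.
\]

\noindent\emph{Lima and Kolotilina bounds} (b), (c). These are rescalings of (a). We claim that for real diagonal $F$,
\begin{equation}\label{scale}
F+A\succeq0\quad\Longrightarrow\quad A\preceq qF.
\end{equation}
The diagonal of $F$ is that of $F+A$, so it is nonnegative. Replacing $F$ by $F+\varepsilon I$ and letting $\varepsilon\downarrow0$, we may assume it is positive. Then $F^{-1/2}AF^{-1/2}$ is a weighted adjacency matrix with least eigenvalue at least $-1$. By (a) its largest eigenvalue is at most $q$, which proves (\ref{scale}).

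For $F=D-\delta_nI$ we have $F+A=Q-\delta_nI\succeq0$, and evaluating $A\preceq qF$ at $\one$ gives (b). For $F=\theta_1I-D$ we have $F+A=\theta_1I-L\succeq0$, and $A\preceq qF$ rearranges to $qQ\preceq q\theta_1I+(q-1)A$. Since $q\ge1$, comparing largest eigenvalues gives $q\delta_1\le q\theta_1+(q-1)\mu_1$, which is (c).
\end{proof}

\begin{rem}
For ordinary colorings, (\ref{scale}) is equivalent to a theorem of Nikiforov \cite{nikiforov07}. The steps from (\ref{scale}) to (b) and (c) are the usual ones; compare \cite{elphick15}.
\end{rem}

\section{Implications for the quantum chromatic number}

The proof of (\ref{bounds}) is complete. We now show that the same count recovers the stronger bounds of \cite{elphick25}, which pass through the projective rank.

A \emph{$d/r$-representation} of $G$ assigns to each vertex an orthogonal projector $P_v\in\C^{d\times d}$ of rank $r\ge1$, with $P_vP_w=0$ for $vw\in E$. The projective rank $\xi_f(G)$ is the infimum of $d/r$ over such representations. A quantum $c$-coloring gives the $cd/d$-representation $P_v=\bigoplus_kP_{v,k}$, so $\xi_f(G)\le\chi_q(G)$.

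To allow sums of fractional length, put $\alpha(x)=\alpha_{\lceil x\rceil}$ and $\beta(x)=\beta_{\lceil x\rceil}$ for $x>0$. For $t=1$ and real weights, the inequality below is known even with the Lov\'asz theta number $\vartheta(\overline G)$ in place of $d/r$, by work of Coutinho and Higino \cite{coutinho26}.

\begin{thm}\label{thm:projective}
Suppose that $G$ has a $d/r$-representation, and put $q=d/r-1\ge1$. Then for all real $t\ge0$
\begin{equation}\label{fractional}
\int_0^t\alpha(x)\,dx\le\int_0^{qt}\beta(x)\,dx.
\end{equation}
\end{thm}

\begin{proof}
The left side is linear between consecutive integers and constant after $n^+$, while the right side is concave and nondecreasing. So we may take $t\in\{1,\ldots,n^+\}$. Let $P=\bigoplus_vP_v$ and $B=A\otimes I_d$, so that $PBP=0$ as before. Let $u_1,\ldots,u_n$ be orthonormal eigenvectors for $\mu_1,\ldots,\mu_n$, let $T=\operatorname{span}\{u_1,\ldots,u_t\}\otimes\C^d$, and let $R$ be the orthogonal projector onto $PT$. Define
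\[
\rho_i=\frac1r\tr\big(R\,(u_iu_i^\dagger\otimes I_d)\big).
\]
With $P$ in place of $R$ this expression equals $1$. Since $0\preceq R\preceq P$, and $R$ agrees with $P$ on $T$, we have $0\le\rho_i\le1$ for all $i$ and $\rho_i=1$ for $i\le t$. Also
\[
\sum_i\rho_i=\frac{\tr R}{r}\le\frac{td}{r}=(q+1)t,\qquad\qquad\sum_i\rho_i\mu_i=\frac{\tr(RB)}{r}=0.
\]
Thus $\alpha_1+\ldots+\alpha_t=-\sum_{i>t}\rho_i\mu_i$, where the weights lie in $[0,1]$ and total at most $qt$. As in Lemma~\ref{lem:fan}, such a sum is at most $\int_0^{qt}\beta(x)\,dx$.
\end{proof}

We use the following theorem of Hardy, Littlewood and P\'olya \cite{hardy29}. If $g,h$ are bounded nonincreasing functions on $(0,n]$ with $\int_0^tg\le\int_0^th$ for all $t\le n$, and equality at $t=n$, then $\int_0^nf(g)\le\int_0^nf(h)$ for every continuous convex $f$. By (\ref{fractional}) and $\tr A=0$, this applies to $g(x)=\alpha(x)$ and $h(x)=q\beta(qx)$. So for every continuous convex $f$ on $[0,\infty)$ with $f(0)=0$,
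\[
q\sum_if(\alpha_i)\le\sum_jf(q\beta_j).
\]
Write $\mathcal E_p^+=\sum_i\alpha_i^p$ and $\mathcal E_p^-=\sum_j\beta_j^p$. Take $f(x)=x^p$ if $p>1$ and $f(x)=-x^p$ if $0<p<1$, for both $A$ and $-A$. This gives $\mathcal E_p^\pm\le q^{|p-1|}\mathcal E_p^\mp$, and therefore
\[
1+\max\left(\frac{\mathcal E_p^+}{\mathcal E_p^-},\frac{\mathcal E_p^-}{\mathcal E_p^+}\right)^{1/|p-1|}\le\xi_f(G)\le\chi_q(G)\qquad(p>0,\ p\ne1).
\]
Letting $p\to0$ gives the inertial bound for $\xi_f(G)$. Together these statements are the main theorem of \cite{elphick25}.

\section{Conclusion}

A quantum $c$-coloring places any subspace inside one that is at most $c$ times as large and on which $A\otimes I_d$ has trace zero. Applying this to the leading eigenvectors gives (\ref{sums}). The Hoffman bound comes from its first case, the inertial bound from its last, and the Ando--Lin bound from a weighted sum of all its cases. The two Laplacian bounds are the Hoffman bound for rescaled edge weights.

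\begin{thebibliography}{99}

\bibitem{ando15}
T. Ando and M. Lin, \emph{Proof of a conjectured lower bound on the chromatic number of a graph}, Linear Algebra Appl. 485 (2015), 480--484.

\bibitem{cameron07}
P. J. Cameron, A. Montanaro, M. W. Newman, S. Severini and A. Winter, \emph{On the quantum chromatic number of a graph}, Electron. J. Combin. 14 (2007), R81.

\bibitem{coutinho26}
G. Coutinho and L. Higino, \emph{A lifted entropy splitting lemma and applications}, arXiv:2610.40145 (2026).

\bibitem{coutinho23}
G. Coutinho and T. J. Spier, \emph{Sums of squares of eigenvalues and the vector chromatic number}, arXiv:2308.04475 (2023).

\bibitem{elphick25}
C. Elphick, Q. Tang and S. Zhang, \emph{A spectral lower bound on chromatic numbers using $p$-energy}, arXiv:2504.01295 (2025).

\bibitem{elphick15}
C. Elphick and P. Wocjan, \emph{Unified spectral bounds on the chromatic number}, arXiv:1210.7844 (2012).

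\bibitem{elphick17}
C. Elphick and P. Wocjan, \emph{An inertial lower bound for the chromatic number of a graph}, Electron. J. Combin. 24(1) (2017), P1.58.

\bibitem{fan49}
K. Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations I}, Proc. Nat. Acad. Sci. USA 35 (1949), 652--655.

\bibitem{haemers95}
W. H. Haemers, \emph{Interlacing eigenvalues and graphs}, Linear Algebra Appl. 226--228 (1995), 593--616.

\bibitem{hardy29}
G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Some simple inequalities satisfied by convex functions}, Messenger Math. 58 (1929), 145--152.

\bibitem{hoffman70}
A. J. Hoffman, \emph{On eigenvalues and colorings of graphs}, in Graph Theory and its Applications, Academic Press, New York (1970), 79--91.

\bibitem{kolotilina11}
L. Yu. Kolotilina, \emph{Inequalities for the extreme eigenvalues of block-partitioned Hermitian matrices with applications to spectral graph theory}, J. Math. Sci. 176 (2011), 44--56.

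\bibitem{lima11}
L. S. de Lima, C. S. Oliveira, N. M. M. de Abreu and V. Nikiforov, \emph{The smallest eigenvalue of the signless Laplacian}, Linear Algebra Appl. 435 (2011), 2570--2584.

\bibitem{mancinska162}
L. Man\v{c}inska and D. E. Roberson, \emph{Oddities of quantum colorings}, Baltic J. Modern Computing 4 (2016), 846--859.

\bibitem{nikiforov07}
V. Nikiforov, \emph{Chromatic number and spectral radius}, Linear Algebra Appl. 426 (2007), 810--814.

\bibitem{thompson70}
R. C. Thompson and L. J. Freede, \emph{Eigenvalues of partitioned hermitian matrices}, Bull. Austral. Math. Soc. 3 (1970), 23--37.

\bibitem{wocjan18}
P. Wocjan and C. Elphick, \emph{Spectral lower bounds for the quantum chromatic number of a graph}, arXiv:1805.08334 (2018).

\bibitem{wocjan18b}
P. Wocjan, C. Elphick and D. Anekstein, \emph{More tales of Hoffman: bounds for the vector chromatic number of a graph}, arXiv:1812.02613 (2018).

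\bibitem{wocjan19}
P. Wocjan, C. Elphick and P. Darbari, \emph{Spectral lower bounds for the quantum chromatic number of a graph -- Part II}, arXiv:1910.07336 (2019).

\end{thebibliography}

\end{document}
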